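\documentclass[prl,reprint]{revtex4-1}
\usepackage{times,amsmath,latexsym}

\begin{document}

\title{Exact Scaling Solution for Screened Vortex Dynamics in Finite-Rate Quenches of Two-Dimensional Superfluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The long-time dynamics of vortex pairs in a superfluid film is solved for cooling schedules of arbitrary shape that start at or below the critical temperature $T_{KT}$. The solution is an explicit integral, and it is proved to be the exact scaling limit of the Fokker-Planck equation coupled to the nonlinear Kosterlitz screening relation, with the vortex core and the thermal pairs retained. After a sudden quench from $T_{KT}$ the excess pair density decays as $1/(t\ln^2t)$, rather than the $1/(t\ln t)$ previously reported, with an amplitude fixed by the final stiffness alone. The proof rests on an ordering principle for the nonlinear equations, which also shows that no schedule removes vortices faster than the sudden quench, and that screening prevents power-law decay of initial distributions broader than $r^{-4}$.
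\end{abstract}

\maketitle

A system cooled into an ordered phase approaches equilibrium by eliminating its topological defects. Most of what is known about this process comes from scaling arguments and simulations \cite{bray}. The two-dimensional superfluid allows a more detailed treatment. Its spin waves can be followed exactly through a quench \cite{rb}, and at and below the Kosterlitz-Thouless temperature $T_{KT}$ its vortices are bound in pairs \cite{kt} whose separations obey a Fokker-Planck equation \cite{ahns}. That equation is nonlinear and nonlocal, because each pair is screened by all the smaller ones.

Chu and Williams \cite{cw} integrated the screened equation numerically for sudden quenches and linear ramps, and fitted the decay from $T_{KT}$ to $1/(t\ln t)$. Forrester, Chu, and Williams \cite{fcw} then solved the sudden quench analytically by replacing the stiffness with constants $K_i$ before the quench and $K_f$ after it. They found a pair density falling as $t^{-(\pi K_i-1)}$, in accord with the exponent of Minnhagen {\it et al.} \cite{minn}. Their solution has since been related to the enstrophy cascade \cite{williams} and compared with point-vortex simulations \cite{tbb}, again at constant stiffness. It does not cover finite cooling rates, and it fails at $T_{KT}$, where Ref.\,\cite{fcw} traced the logarithm to the initial distribution by an approximate argument. For a single unscreened pair the propagator \cite{braylog} and the role of power-law initial tails \cite{hms} are known, as are asymptotic results for some time-dependent couplings \cite{ryabov}.

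Here we obtain the long-time solution of the screened equations for any cooling schedule and any initial temperature $T_i\le T_{KT}$, including $T_{KT}$ itself. The essential step is to count the pairs larger than a given size. This quantity obeys a maximum principle in spite of the nonlocal screening, so the true solution can be trapped between explicit ones. The results are stated below and proved in the Supplementary Material.

We use the equations and units of Refs.\,\cite{cw,fcw}. The separation $r\ge1$ is measured in core radii $a_0$, and time in units of $a_0^2/2D$, with the diffusion constant $D$ independent of temperature. Write $k=\pi K$, where $K=\hbar^2\sigma_s/m^2k_BT$ is the scale-dependent stiffness. The pair distribution $\Gamma(r,t)$ satisfies
\begin{equation}
\frac{\partial\Gamma}{\partial t}=\frac1r\frac{\partial}{\partial r}\Big(r\frac{\partial\Gamma}{\partial r}+2k\Gamma\Big),\qquad
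\frac{\partial}{\partial r}\frac1k=4\pi^2r^3\Gamma .
\label{fp}
\end{equation}
As in those works, recombination between different pairs is omitted. A bath at temperature $T(t)$ fixes the core values $k(1,t)=k_0(T)$ and $\Gamma(1,t)=\Gamma_0(T)$. We need only that these functions are continuous, with $k_0>0$ strictly decreasing in $T$, $\Gamma_0\ge0$ nondecreasing, and $\Gamma_0(T_i)>0$. This includes the Villain form $\Gamma_0=e^{-\pi k_0/2}$, and also a perfectly absorbing core at the final temperature $T_f$.

The density of pairs wider than $r$ is
\begin{equation}
N(r,t)=\int_r^\infty\Gamma(r',t)\,2\pi r'dr',
\end{equation}
and the total pair density is $\rho(t)=N(1,t)$. With subscripts $r$ and $t$ for derivatives, Eqs.\,(\ref{fp}) become
\begin{equation}
N_t=N_{rr}+\frac{2k-1}{r}N_r,\qquad \frac1k=\frac1{k_0}+2\pi JN,
\label{N}
\end{equation}
with $N_r(1,t)=-2\pi\Gamma_0$. The screening operator is $JW=-\int_1^r r'^2W_r(r')dr'$. An integration by parts gives
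\begin{equation}
JW=W(1)-W(r)+\int_1^r2r'\,[W(r')-W(r)]\,dr' .
\label{J}
\end{equation}
Thus $JW\le0$ wherever $W$ takes its largest value. When $W$ is the difference of two solutions, screening can only reduce that difference at its maximum.

This yields the ordering principle. {\it If two films have $N\le\tilde N$ at all $r$ initially, and their baths satisfy $T(t)\le\tilde T(t)$, then}
\begin{equation}
N(r,t)\le\tilde N(r,t)\quad\text{for all $r$ and $t$}.
\label{order}
\end{equation}
The initial states need not be in equilibrium, and the schedules need not be monotonic.

Now let the film start in equilibrium at $T_i\le T_{KT}$. Denote by $N_T(r)$ the equilibrium solution at temperature $T$, and by $\kappa(T)=\pi K(r=\infty)$ its fully renormalized stiffness. Subscripts $i$ and $f$ refer to $T_i$ and $T_f$, and we set $a=\kappa_i-1\ge1$. At large $r$,
\begin{equation}
N_i(r)\simeq
\begin{cases}
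A\,r^{-2a}, & T_i<T_{KT},\\[2pt]
1/(16\pi r^2\ln^2r), & T_i=T_{KT},
\end{cases}
\label{tail}
\end{equation}
where $A$ is a constant and $\simeq$ means that the ratio tends to one. We cool the bath according to $T(t)={\cal T}(t/\tau)$. The shape ${\cal T}(s)$ may be any nonincreasing function with finitely many jumps that lies below $T_i$ for $s>0$ and equals $T_f>0$ for $s>s_f$. We abbreviate $\kappa({\cal T}(s))$ as $\kappa(s)$.

Our main result is that {\it as $\tau\to\infty$ the solution of the nonlinear Eqs.\,(\ref{fp}) obeys}
\begin{align}
N(x\sqrt\tau,s\tau)&\simeq N_i(\sqrt\tau)\,\Phi(x,s) && (x,s>0),
\label{main1}\\
\rho(s\tau)-\rho_f&\simeq N_i(\sqrt\tau)\,\Phi(0,s) && (s>s_f),
\label{main2}
\end{align}
{\it where $\rho_f$ is the final equilibrium density and}
\begin{multline}
\Phi(x,s)=\frac{1}{4^aG(a)}\int_s^\infty\frac{d\theta}{\theta^{\,a+1}}\\
\times\exp\Big[-\frac{x^2}{4\theta}-\int_0^s\frac{\kappa(s')-\kappa_i}{\theta-s+s'}\,ds'\Big].
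\label{Phi}
\end{multline}
Here $G$ is the gamma function. No parameter is fitted, and neither the fugacity nor $T_f$ has to be small. The core and the screening enter only through the equilibrium quantities $N_i$ and $\kappa$.

Two known facts lie behind the form of $\Phi$. When $k$ is independent of $r$, passing from $\Gamma$ to $N$ is an instance of Siegmund duality \cite{siegmund}, and gives radial diffusion in $2k$ dimensions. Such a diffusion preserves Gaussians even if its dimension depends on time \cite{shirakawa}. Equation (\ref{Phi}) is the superposition of these Gaussians that starts from $x^{-2a}$. Comparison of cumulative distributions is also a familiar tool in chemotaxis \cite{jl}, although there the cumulative equation is local.

For a sudden quench $s_f=0$, and we may take $\tau=t$. The substitution $\theta=1/v$ turns Eq.\,(\ref{Phi}) into Euler's integral for the confluent hypergeometric function,
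\begin{equation}
\Phi(x,1)=\frac{G(\kappa_f-a)}{4^aG(\kappa_f)}\;{}_1F_1\Big[a,\kappa_f,-\frac{x^2}{4}\Big].
\label{sudden}
\end{equation}
For $T_i<T_{KT}$ this is the integrated form of the solution of Ref.\,\cite{fcw}. That solution is therefore asymptotically exact in the presence of screening, provided that both stiffnesses are fully renormalized and $\rho_f$ is subtracted.

At $T_i=T_{KT}$, Eqs.\,(\ref{tail}), (\ref{main2}), and (\ref{sudden}) give
\begin{equation}
\rho(t)-\rho_f\simeq\frac{1}{16\pi(\pi K_f-1)\;t\ln^2t},
\label{crit}
\end{equation}
with $K_f=\kappa_f/\pi$. The core energy has dropped out of the amplitude. The macroscopic stiffness recovers according to
\begin{equation}
\frac{1}{K(\infty,t)}-\frac1{K_f}\simeq\frac{\pi}{2\ln t},
\label{stiff}
\end{equation}
with the same coefficient for every $T_f<T_{KT}$. This fixes the form of the logarithmic recovery seen in Ref.\,\cite{cw}.

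Equation (\ref{crit}) confirms the proposal of Ref.\,\cite{fcw} that the logarithm comes from the initial state, but it corrects the power. The published numerical slopes favor this correction. A density proportional to $1/[t\ln^p(t/t_0)]$ has logarithmic slope $-1-p/\ln(t/t_0)$. Reference \cite{cw} quotes slopes of $-1.12$ at $t=100$ and $-1.09$ at $t=2\times10^4$. Eliminating $t_0$ gives $p=1.9$, and the rounding of the slopes allows $1.4\le p\le2.9$. This is only a consistency check, since we have not bounded the corrections to Eq.\,(\ref{crit}) at finite times.

Vortices of the XY model have a mobility that decreases logarithmically with separation \cite{yurke,braylog}, an effect absent from Eq.\,(\ref{fp}) \cite{jc}. It can be included by multiplying the pair current by $\mu(r)=1/(1+b\ln r)$ with $b>0$. Equations (\ref{order})--(\ref{Phi}) then still hold, with $\sqrt\tau$ replaced by the length $\xi$ that solves $\xi^2=\mu(\xi)\tau$. A sudden quench from below $T_{KT}$ now gives a decay as $(\ln t/t)^a$, and one from $T_{KT}$ gives
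\begin{equation}
\rho(t)-\rho_f\simeq\frac{b}{32\pi(\pi K_f-1)\;t\ln t}.
\label{xy}
\end{equation}
The power of the logarithm thus distinguishes the two kinds of vortex friction.

To model quenches from above $T_{KT}$, Ref.\,\cite{fcw} started Eqs.\,(\ref{fp}) from distributions $r^{-4}$ and $r^{-3.5}$. For the latter it found a decay near $t^{-0.6}$, whereas constant stiffness would give $t^{-0.75}$. The ordering principle shows that no such power law can persist. {\it There is a constant $A_*$, depending only on $k_0(T_f)$, such that if $N(r,0)\ge A_*/r^2$ at large $r$, then for any schedule with $T\ge T_f$}
\begin{equation}
t^\gamma N(\sqrt t,t)\to\infty\quad\text{for every $\gamma>0$}.
\label{runaway}
\end{equation}
The surviving pairs screen their own attraction, which slows their decay and strengthens the screening further. This happens for every power-law tail of $\Gamma$ broader than $r^{-4}$, and for $r^{-4}$ itself at large amplitude. The pairs then overlap more and more, so the omitted recombination is needed to describe the late stages of such a quench. We have not found the smallest $A_*$, and draw no conclusion about the $r^{-4}$ run of Ref.\,\cite{fcw}.

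The ordering principle also proves, for the screened equations, two statements that Refs.\,\cite{cw,fcw} inferred from particular quenches. Under any monotonic cooling from equilibrium at $T_i\le T_{KT}$, the density $\rho(t)$ never increases. Among all schedules with $T\ge T_f$ and a common initial state, the sudden quench has the lowest density at every time. Kibble-Zurek scaling \cite{zurek,jc} makes a different comparison, at equal stages $t/\tau$ of the schedule. In that comparison Eq.\,(\ref{main2}) shows that slower cooling leaves fewer excess pairs, in proportion to $\tau^{-(\pi K_i-1)}$ from below $T_{KT}$ and to $1/(\tau\ln^2\tau)$ from $T_{KT}$. A residual density that grows with the cooling rate therefore occurs here without any rise in the number of vortices.

In summary, the screened vortex-pair equations have an explicit scaling solution for every cooling schedule that starts on the critical line, including its endpoint $T_{KT}$. These are exact statements about Eqs.\,(\ref{fp}), and their accuracy for a microscopic model remains to be tested. Equations (\ref{crit}) and (\ref{stiff}) are well suited to such a test, since their amplitudes involve only the diffusion constant and the final stiffness.

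\clearpage
\section*{Supplementary Material}

We work with classical solutions of Eqs.\,(\ref{N}), whose existence we take as part of the model. This means that $N$ is continuous, that $\Gamma\ge0$, and that on bounded time intervals $\Gamma$ is bounded and $N\to0$ uniformly as $r\to\infty$. The equation and the core condition hold pointwise except at $t=0$ and at the finitely many jumps of $T$. Uniqueness follows from Eq.\,(\ref{order}). All baths have $T\ge T_f$, so that $0<k\le\bar k\equiv k_0(T_f)$.

\subsection*{Equilibrium states}

In equilibrium the current vanishes. With $\ell=\ln r$ and $y=r^4\Gamma$, Eqs.\,(\ref{fp}) reduce to the Kosterlitz flow
\begin{equation}
\frac{dy}{d\ell}=(4-2k)y,\qquad \frac{d}{d\ell}\frac1k=4\pi^2y .
\label{flow}
\end{equation}
For $T\le T_{KT}$ the stiffness $k$ decreases to $\kappa\ge2$, with equality at $T_{KT}$ \cite{kt}. Hence $\int r^3\Gamma_T\,dr$ and $\int rN_T\,dr$ are finite, and $r^2N_T\to0$.

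In Eqs.\,(\ref{flow}) each of the variables $y$ and $1/k$ increases the derivative of the other, so ordered starting values stay ordered. It follows that $\Gamma_T$ and $N_T$ are nondecreasing in $T$ and that $\kappa(T)$ is strictly decreasing. By dominated convergence, $N_T(r)$ and $\kappa(T)$ are continuous for $T\le T_{KT}$.

If $\kappa>2$, then $y$ and $k-\kappa$ decay exponentially in $\ell$. Thus $r^{2\kappa}\Gamma$ tends to a constant, which gives the first line of Eq.\,(\ref{tail}). If $\kappa=2$, the first integral of Eqs.\,(\ref{flow}) is
\begin{equation}
2\pi^2y=\ln\frac k2+\frac2k-1\simeq\frac{(k-2)^2}{8},
\end{equation}
where the constant is fixed by the integrability of $y$. Then $dk/d\ell\simeq-(k-2)^2$, so $k-2\simeq1/\ell$ and $y\simeq1/(16\pi^2\ell^2)$. Integration gives $N_i\simeq\pi y/r^2$, the second line of Eq.\,(\ref{tail}).

In both cases, for $x>0$ and $L\to\infty$,
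\begin{equation}
\frac{N_i(xL)}{N_i(L)}\to x^{-2a},\qquad
\frac{N_T(xL)}{N_i(L)}\to0\quad(T<T_i),
\label{rv}
\end{equation}
uniformly on compact sets of $x$. Also, $k\le\bar k$ implies
\begin{equation}
N_i(r)\le\lambda^{2\bar k}N_i(\lambda r)\qquad(r,\lambda\ge1).
\label{double}
\end{equation}

\subsection*{Ordering of solutions}

Let $W=N-\tilde N$. Subtract the two copies of Eqs.\,(\ref{N}), using $\tilde N_r=-2\pi r\tilde\Gamma$ and $k-\tilde k=-k\tilde k(1/k-1/\tilde k)$. The result is the identity
\begin{gather}
W_t={\cal L}W+\frac{c}{2\pi}\Big(\frac1{k_0}-\frac1{\tilde k_0}\Big),
\label{diff}\\
{\cal L}W=W_{rr}+\frac{2k-1}{r}W_r+c\,JW,\quad c=8\pi^2k\tilde k\tilde\Gamma .
\nonumber
\end{gather}
We regard ${\cal L}$ as a linear operator with given bounded coefficients $k$ and $c\ge0$. It annihilates constants. If $T\le\tilde T$, then
\begin{equation}
W_t\le{\cal L}W,\qquad W_r(1,t)\ge0,
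\label{sub}
\end{equation}
with equalities when $T=\tilde T$.

{\it Maximum principle.} Let any function $W$ satisfy Eqs.\,(\ref{sub}) for $1\le r\le L$ and $t_0<t\le t_1$. If $W\le0$ at $t=t_0$ and at $r=L$, then $W\le0$ throughout. The same holds for $L=\infty$ if $W\to0$ uniformly at large $r$.

To prove this, put $\phi=e^{1-r}$. Since $0\le J\phi\le5$, there is a positive constant $C>\sup{\cal L}\phi$. For $\epsilon>0$ the function $V=W-\epsilon[\phi+C(t-t_0)]$ satisfies $V_t<{\cal L}V$ and $V_r(1,t)>0$. If $V$ were positive anywhere, it would attain a positive maximum, necessarily with $t>t_0$ and $1<r<L$. At that point $V_t\ge0$, $V_r=0$, $V_{rr}\le0$, and $JV\le0$ by Eq.\,(\ref{J}). This contradicts $V_t<{\cal L}V$. Letting $\epsilon\to0$ gives $W\le0$. Jumps of $T$ are handled by applying the argument on successive time intervals.

The case $L=\infty$ is Eq.\,(\ref{order}). Taking $T(t)=T_f$ in it shows that the sudden quench is optimal.

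From here until the last subsection, the film starts from $N_i$ and $T(t)\le T_i$ is nonincreasing. Comparison on $[0,t]$ with the equilibrium states at $T_i$ and at $T(t)$ gives
\begin{equation}
N_{T(t)}(r)\le N(r,t)\le N_i(r).
\label{sandwich}
\end{equation}
We may therefore apply Eq.\,(\ref{order}) to the pair $N(r,t+\Delta t)$ and $N(r,t)$. This shows that $N$, and in particular $\rho$, is nonincreasing in time. Finally, the macroscopic stiffness is given by
\begin{equation}
\frac1{k(\infty,t)}=\frac1{k_0}+2\pi\Big[N(1,t)+\int_1^\infty2rN\,dr\Big].
\label{kinf}
\end{equation}
By Eq.\,(\ref{sandwich}) this is at most $1/\kappa_i$. Since $k$ decreases with $r$, we have $k(r,t)\ge\kappa_i\ge2$ everywhere.

\subsection*{Relaxation of the small pairs}

We next show that scales below $L$ equilibrate in a time of order $L^2$. Take $\tilde N$ in Eq.\,(\ref{diff}) to be any equilibrium state with $T_f\le\tilde T\le T_i$. Then $c\le\bar c(r)\equiv8\pi^2\bar k^2\Gamma_i(r)$, and $\int r^3\bar c\,dr$ is finite even for $T_i=T_{KT}$.

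Define $q(r)\ge0$ by the linear Volterra equation
\begin{equation}
q'+\frac{3q}{r}=1+\bar c(r)\int_1^r r'^2q(r')\,dr',\qquad q(1)=0 .
\end{equation}
Let $m(r)$ be the maximum of $q(r')/r'$ on $[1,r]$. Multiplying by $r^3$ and integrating gives
\begin{equation}
m(r)\le\frac14+\frac14\int_1^r r'^3\bar c(r')\,m(r')\,dr' .
\end{equation}
Gronwall's inequality then gives $m\le C_0\equiv\frac14\exp(\frac14\int_1^\infty r^3\bar c\,dr)$. The function $\psi=\int_1^rq\,dr'$ thus obeys $0\le\psi\le C_0r^2/2$ and $\psi_r(1)=0$. Because $k\ge2$ and $c\le\bar c$, it also obeys ${\cal L}\psi\ge1$.

On $[1,L]$ put $h=2-2\psi/(C_0L^2)$. Then $1\le h\le2$ and ${\cal L}h\le-h/(C_0L^2)$. Suppose that $W$ satisfies Eqs.\,(\ref{sub}), that $W(L,t)\le B$ from time $t_0$ on, and that $W(r,t_0)\le B+M$ with $M\ge0$. The maximum principle applied to $W-B-Mh\,e^{-(t-t_0)/C_0L^2}$ gives
\begin{equation}
W(r,t)\le B+2M\,e^{-(t-t_0)/C_0L^2}\qquad(r\le L).
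\label{relax}
\end{equation}

We iterate this estimate for $W=N-N_{T(t_0)}$, which satisfies Eqs.\,(\ref{sub}) and $W\le N_i$ for $t>t_0$. Set $L_j=2^j$ and $t_{j+1}=t_j+C_0L_{j+1}^2\ln4^{\bar k+1}$. We claim that $W\le2N_i(L_j)$ for all $r$ once $t\ge t_j$.

This is clear for $j=0$. If it holds for $j$, use Eq.\,(\ref{relax}) from time $t_j$ with $L=L_{j+1}$ and $B=N_i(L_{j+1})$. By Eq.\,(\ref{double}) we may take $M=2\cdot4^{\bar k}B$. Then $W\le2B$ for $r\le L_{j+1}$ and $t\ge t_{j+1}$. For larger $r$ we have $W\le N_i(r)\le B$, which completes the induction.

Since $t_j-t_0$ is at most a constant times $L_j^2$, one more use of Eq.\,(\ref{double}) gives
\begin{equation}
N(r,t)\le N_{T(t_0)}(r)+C_1N_i(\sqrt{t-t_0})
\label{apriori}
\end{equation}
for $t\ge t_0+1$. The constant $C_1$ does not depend on $r$, $t_0$, or the schedule.

\subsection*{Exact solution}

{\it The stiffness at the diffusion scale.} Let ${\cal T}$ be continuous at $s>0$. Use Eqs.\,(\ref{sandwich}) and (\ref{apriori}) with $t=s\tau$ and $t_0=s'\tau$, where $s'<s$. Letting $\tau\to\infty$ and then $s'\to s$ shows that $W=N(r,s\tau)-N_{{\cal T}(s)}(r)\ge0$ tends to zero at each fixed $r$. From Eqs.\,(\ref{J}) and (\ref{kinf}),
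\begin{multline}
\frac1{2\pi}\Big|\frac1{k(r,s\tau)}-\frac1{\kappa(s)}\Big|\le W(1)+\int_1^\infty2r'W\,dr'\\
+r^2N_i(r)+\int_r^\infty2r'N_i\,dr' .
\end{multline}
The terms containing $W$ vanish by dominated convergence, since $W\le N_i$. The others vanish as $r\to\infty$. So for fixed $\delta\in(0,1)$,
\begin{equation}
\eta(s)\equiv\max_{\delta\le x\le1/\delta}\big|k(x\sqrt\tau,s\tau)-\kappa(s)\big|\to0 .
\end{equation}
As $\eta\le\bar k$, its integral over any bounded interval of $s$ also tends to zero.

{\it The limiting equation.} Direct substitution shows that for each $\theta_0>0$ the Gaussian
\begin{equation}
\exp\Big[-\frac{x^2}{4(\theta_0+s)}-\int_0^s\frac{\kappa(s')\,ds'}{\theta_0+s'}\Big]
\end{equation}
solves
\begin{equation}
\partial_s\Phi=\partial_x^2\Phi+\frac{2\kappa(s)-1}{x}\,\partial_x\Phi .
\label{lin}
\end{equation}
Integrate these Gaussians with weight $\theta_0^{-a-1}/[4^aG(a)]$. At $s=0$ the integral is $x^{-2a}$. For $s>0$ the substitution $\theta=\theta_0+s$, together with $a+1=\kappa_i$, gives Eq.\,(\ref{Phi}). Since $\kappa(s')\ge\kappa_i$, the function $\Phi$ is continuous for $x\ge0$ and $s>0$, and
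\begin{equation}
0<\Phi\le x^{-2a},\qquad|\partial_x\Phi|\le2a\,x^{-2a-1}.
\label{Phibound}
\end{equation}

We need two variants, labeled by a small $\sigma>0$. Let $\Phi^+$ be the solution started from $x^{-2a}$ at time $\sigma$. It is given by Eq.\,(\ref{Phi}) with the lower limits $s$ and $0$ replaced by $s-\sigma$ and $\sigma$. Let $\Phi^-$ be Eq.\,(\ref{Phi}) restricted to $\theta\ge s+\sigma$, so that $\Phi^-\le\sigma^{-a}$. Both satisfy Eqs.\,(\ref{lin}) and (\ref{Phibound}). As $\sigma\to0$, $\Phi^+$ decreases to $\Phi$ and $\Phi^-$ increases to $\Phi$. By Dini's theorem the convergence is uniform on compact sets with $s>0$.

{\it Large pairs.} The function $u=N(x\sqrt\tau,s\tau)/N_i(\sqrt\tau)$ satisfies Eq.\,(\ref{lin}) with the true stiffness $k$ in place of $\kappa$. We treat this as a local linear equation with given coefficient $k$, on $\delta\le x\le1/\delta$ and a bounded interval of $s$.

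The functions $\Phi^\pm$ fail to satisfy this equation by at most $4a\delta^{-2a-2}\eta(s)$. Adding or subtracting
\begin{equation}
E(s)=4a\,\delta^{-2a-2}\int_0^s\eta\,ds'=o(1)
\end{equation}
therefore makes them supersolutions or subsolutions, respectively. Here $o(1)$ refers to $\tau\to\infty$ at fixed $\delta$ and $\sigma$. The function $x^{-2}$ is a supersolution, because the spatial operator acting on it gives $(8-4k)x^{-4}\le0$.

The boundary values of $u$ are controlled as follows. Equations (\ref{rv}) and (\ref{sandwich}) give $0\le u\le x^{-2a}+o(1)$ at all times, and $u=x^{-2a}+o(1)$ at $s=0$. In particular $u\le\delta^{2a}+o(1)$ at $x=1/\delta$. At $x=\delta$ and $s\ge\sigma$, Eq.\,(\ref{apriori}) with $t_0=\sigma\tau/2$ gives $u\le C_\sigma+o(1)$, where $C_\sigma=C_1(\sigma/2)^{-a}$. The equilibrium term there is negligible by Eq.\,(\ref{rv}), because ${\cal T}(\sigma/2)<T_i$.

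The ordinary parabolic maximum principle, started at $s=\sigma$ for the upper bound and at $s=0$ for the lower, now gives
\begin{align}
u&\le\Phi^++C_\sigma\,\delta^2/x^2+\delta^{2a}+o(1),\\
u&\ge\Phi^--\sigma^{-a}\delta^2/x^2-\delta^{2a}-o(1).
\end{align}
Let $\tau\to\infty$, then $\delta\to0$, and then $\sigma\to0$. This proves Eq.\,(\ref{main1}), uniformly on compact sets of $x>0$ and $s>0$.

{\it Total density.} Fix $s>s_f$ and $\delta<(s-s_f)/4$. During $(s-\delta)\tau\le t\le s\tau$ the bath is at $T_f$, so both functions
\begin{equation}
W_\pm=\pm\Big[\frac{N(r,t)-N_f(r)}{N_i(\sqrt\tau)}-\Phi(0,s)\Big]
\end{equation}
satisfy Eqs.\,(\ref{sub}). Equations (\ref{sandwich}) and (\ref{apriori}), with $t_0=(s+s_f)\tau/2$, bound them by a constant $M$ independent of $\delta$ and of large $\tau$. At $r=L=\delta\sqrt\tau$, Eqs.\,(\ref{main1}) and (\ref{rv}) give $W_\pm\le\omega(\delta)+o(1)$, where
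\begin{equation}
\omega(\delta)=\max_{s-\delta\le s'\le s}|\Phi(\delta,s')-\Phi(0,s)| .
\end{equation}
Equation (\ref{relax}) over this time interval then gives
\begin{equation}
W_\pm(1,s\tau)\le\omega(\delta)+2Me^{-1/(C_0\delta)}+o(1).
\end{equation}
Letting $\tau\to\infty$ and then $\delta\to0$ proves Eq.\,(\ref{main2}).

\subsection*{Stiffness for quenches from $T_{KT}$}

For the sudden quench put $W=N-N_f$. By Eq.\,(\ref{kinf}),
\begin{equation}
\frac1{k(\infty,t)}-\frac1{\kappa_f}=2\pi W(1,t)+4\pi\int_1^\infty rW\,dr .
\label{dk}
\end{equation}
Fix a large $X$. By Eq.\,(\ref{apriori}), the first term and the range $r<X\sqrt t$ contribute $O(1/\ln^2t)$. In the remaining range $N_f$ contributes a negative power of $t$, and monotonicity in time gives
\begin{equation}
1\ge\frac{N(r,t)}{N_i(r)}\ge\frac{N(r,r^2/X^2)}{N_i(r)} .
\end{equation}
By Eq.\,(\ref{main1}), the last ratio tends at large $r$ to
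\begin{equation}
X^2\Phi(X,1)=\frac{X^2}{4}\int_0^1(1-v)^{\kappa_f-2}e^{-vX^2/4}\,dv,
\end{equation}
which approaches one as $X\to\infty$. For each fixed $X$, Eq.\,(\ref{tail}) gives $4\pi\int_{X\sqrt t}^\infty rN_i\,dr\simeq1/(2\ln t)$. The right side of Eq.\,(\ref{dk}) is therefore asymptotic to $1/(2\ln t)$, which is Eq.\,(\ref{stiff}).

\subsection*{Scale-dependent mobility}

The factor $\mu(r)$ multiplies the right sides of the evolution equations for $N$ and $W$. The equilibrium states and the maximum principle are unchanged. Since $\mu$ decreases with $r$, Eq.\,(\ref{relax}) holds with $L^2/\mu(L)$ in place of $L^2$. The same iteration then gives Eq.\,(\ref{apriori}) with $\xi(t-t_0)$ in place of $\sqrt{t-t_0}$, where $\xi(t)^2=\mu(\xi)\,t\simeq2t/(b\ln t)$.

Rescale lengths by $\xi=\xi(\tau)$. The equation for $u$ acquires the factor $\mu(x\xi)/\mu(\xi)$, which tends to one uniformly for $\delta\le x\le1/\delta$. The first two $x$ derivatives of $\Phi^\pm$ are bounded there, so this adds only a term $o(1)$ to $E$. The rest of the proof is the same. At $T_{KT}$ the sudden quench gives $\rho-\rho_f\simeq N_i(\xi(t))/[4(\kappa_f-1)]$, which is Eq.\,(\ref{xy}).

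\subsection*{Broad initial distributions}

We return to $\mu=1$ and construct a slowly decaying subsolution. Fix $0<\gamma<1$. Choose a smooth nondecreasing function $g(w)$ that vanishes for $w\le w_1$, equals one for $w\ge1$, and has $wg'\le\gamma/2e$. This is possible if $w_1>0$ is small enough. Put $f(w)=\int_w^\infty g(v)e^{-v}dv$, so that $e^{-w-1}\le f\le e^{-w}$. For $t\ge t_0\ge1/(4w_1)$ define
\begin{equation}
\underline N=\frac{Q}{t_0}\Big(\frac{t_0}{t}\Big)^{\gamma}f(w),\qquad w=\frac{r^2}{4t},
\end{equation}
and let $1/\underline k=1/k_0+2\pi J\underline N$. Note that $\underline N_r(1,t)=0$.

Substitution shows that $\underline N_t\le\underline N_{rr}+(2\underline k-1)\underline N_r/r$ is equivalent to
\begin{equation}
(wg'+\underline k\,g)\,e^{-w}\le\gamma f .
\end{equation}
It is enough to have $\underline k\,g\le\gamma/2e$. Choose $w_0$ with $g(w_0)=\gamma/(2e\bar k)$. For $w\le w_0$ the condition holds because $\underline k\le\bar k$. For $w\ge w_0$,
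\begin{equation}
\frac1{\underline k}\ge8\pi Q\Big(\frac t{t_0}\Big)^{1-\gamma}\int_0^{w_0}v\,g(v)e^{-v}dv,
\end{equation}
and this exceeds $2e/\gamma$ for a sufficiently large $Q=Q_\gamma$, independent of $t_0$.

The subtraction leading to Eq.\,(\ref{diff}) now shows that $\underline N-N$ satisfies Eqs.\,(\ref{sub}). Suppose that $N\ge(Q_\gamma/t_0)e^{-r^2/4t_0}$ at some instant, and shift the clock so that this instant is $t_0$. The maximum principle gives, at all later times,
\begin{equation}
N(r,t)\ge\frac{Q_\gamma}{e\,t_0}\Big(\frac{t_0}{t}\Big)^{\gamma}e^{-r^2/4t}.
\label{lower}
\end{equation}

Take $A_*=2Q_{1/2}$, and let the initial state have $N\ge A_*/r^2$ for $r\ge R$. The supposition then holds initially for $\gamma=1/2$ and large $t_0$. For $r\ge R$ this follows from $t_0^{-1}e^{-r^2/4t_0}\le4/(er^2)$, and for $r<R$ it follows from $N\ge A_*/R^2$.

Equation (\ref{lower}) with $\gamma=1/2$ has an amplitude falling as $t^{-1/2}$, which eventually exceeds $Q_\gamma/t$ for any other $\gamma\in(0,1)$. We can then restart the argument with that $\gamma$. Hence $t^\gamma N(\sqrt t,t)$ is bounded below by a positive constant at long times for every such $\gamma$, and a fixed shift of the clock does not affect this. Since $\gamma$ is arbitrarily small, Eq.\,(\ref{runaway}) follows.

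\end{document}
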